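\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\eps}{\varepsilon}

\title[A short proof of stability of a Liu shock and a rarefaction]{A Short Proof of the Stability of a Liu Shock Superposed with a Rarefaction in Non-Convex Viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Wang and Zhang recently proved that, in one-dimensional viscoelasticity with stress $\sigma(v)=v-v^3$, the superposition of a weak 1-rarefaction and a weak viscous 2-shock crossing the inflection point is time-asymptotically stable. We give a short proof of their theorem that treats degenerate and non-degenerate shocks together. The relative entropy is weighted by one plus the strain of the shock profile, and the shift is driven by an average of the velocity perturbation. The main observation is that the relevant quadratic form depends linearly on the cubic that defines the profile. Its coercivity therefore reduces to a single inequality on $[0,1]$, which follows from the Cauchy--Schwarz inequality. After changes of sign, the proof also covers $\sigma(v)=v+v^3$.
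\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the equations of one-dimensional viscoelasticity
\begin{equation}\label{VES}
\begin{cases}
v_t-u_x=0,\\
u_t-\sigma(v)_x=\mu u_{xx},
\end{cases}
\qquad \sigma(v)=v-v^3,\qquad t>0,\ x\in\R,
\end{equation}
for the strain $v$ and the velocity $u$, with constant viscosity $\mu>0$ and initial data
\begin{equation}\label{data}
(v,u)(0,x)=(v_0,u_0)(x)\longrightarrow(v_\pm,u_\pm)\quad\text{as }x\to\pm\infty .
\end{equation}
For large times one expects to see the waves that solve the inviscid Riemann problem with the same end states, each shock being replaced by its viscous profile.

\medskip
\noindent\textbf{The Inviscid Riemann Problem.}
When $\mu=0$ and $|v|<1/\sqrt3$, the characteristic speeds of \eqref{VES} are $\pm\lambda(v)$, where $\lambda=\sqrt{\sigma'}$. Genuine nonlinearity fails at $v=0$, and shocks are selected by Liu's entropy condition \cite{Liu}. Let $v_+>0$. The left states $(v_m,u_m)$ of admissible 2-shocks with right state $(v_+,u_+)$ form the curve $S_2(v_+,u_+)$ given by $-v_+/2\le v_m<v_+$ and
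\begin{equation}\label{S2}
u_m=u_++s(v_+-v_m),\qquad s=\sqrt{1-v_m^2-v_mv_+-v_+^2}.
\end{equation}
At $v_m=-v_+/2$ the speed $s$ equals $\lambda(v_m)$, and the shock is called degenerate. If $v_m<0$, the left states $(v_-,u_-)$ of 1-rarefactions with right state $(v_m,u_m)$ form the curve $R_1(v_m,u_m)$ given by $v_m\le v_-<0$ and
\begin{equation}\label{R1}
u_-=u_m+\int_{v_m}^{v_-}\lambda(z)\,dz .
\end{equation}
Our subject is a 1-rarefaction followed by a 2-shock across the inflection point:
\begin{equation}\label{states}
-\frac{v_+}2\le v_m\le v_-<0<v_+ .
\end{equation}
The wave strengths are $\delta_S:=v_+-v_m$ and $\delta_R:=|v_--v_m|$. We allow $\delta_R=0$.

\medskip
\noindent\textbf{Earlier Stability Results for the Viscous System.}
Single shock profiles in non-convex viscoelasticity were treated by the anti-derivative method, under a zero-mass condition. See Kawashima and Matsumura \cite{KM} and Nishihara \cite{N} for stresses like $v+v^3$, and Matsumura and Mei \cite{MM} and Mei and Nishihara \cite{MeiN} for stresses like $v-v^3$. Rarefaction waves are handled by a direct energy method, going back to Matsumura and Nishihara \cite{MN}. The $a$-contraction method of Kang and Vasseur \cite{KV17,KV21} uses a weighted relative entropy and a time-dependent shift, and so brings shocks into the direct framework too. With it, Kang, Vasseur and Wang \cite{KVW} proved the stability of a shock superposed with a rarefaction for the barotropic Navier--Stokes equations.

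For the scalar cubic flux, Huang, Wang and Zhang \cite{HWZ24} treated a degenerate shock attached to a rarefaction, using a piecewise polynomial weight and a Poincar\'e inequality on part of the profile. Kang, Kwon and Shim \cite{KKS} obtained $L^2$ stability of this scalar wave under large perturbations. They use an affine weight and a degenerate Hardy--Poincar\'e inequality on the whole profile, and they note that this simplifies the argument of \cite{HWZ24}.

For the system \eqref{VES} and the pattern \eqref{states}, stability is a theorem of Huang, Wang and Zhang \cite{HWZ}. Their proof, the only one we know of, uses different weights and shifts for nearly degenerate shocks and for the remaining ones. In the first case the weight has three polynomial pieces, the profile is cut in two, and coercivity rests on the sign of a polynomial of degree eight. The wave interactions are also estimated twice, for algebraic and for exponential tails.

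\medskip
\noindent\textbf{The Composite Wave: Ideas of the Proof.}
We reprove the theorem of \cite{HWZ} without any division into cases. If $V$ is the strain of the shifted profile and $\psi$ is the perturbation of the velocity, our weight and shift are
\[
a=1+V,\qquad \dot X=-14\int_\R V_x\psi\,dx .
\]
Two observations make this choice work.

First, the profile solves $\mu sV_x=g(V)$ for a cubic $g$, and the leading part of the entropy dissipation is $\int(g\psi_V^2+\frac12g''\psi^2)\,dV$. This expression is \emph{linear in $g$}. After rescaling $[v_m,v_+]$ to $[0,1]$, Liu's condition says exactly that $g$ is a nonnegative combination of $y^2(1-y)$ and its mirror image $y(1-y)^2$. One inequality for $y^2(1-y)$ therefore covers every shock in \eqref{states}. That inequality is a consequence of the classical variance bound for the density $2y$ (see Cacoullos \cite{C}), and it needs no help from the weight. The weight only has to damp the transversal characteristic component, as in \cite{G,KVW}, so it can be taken close to $1$.

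Second, we smooth the rarefaction so that it is exactly constant on a half-line containing the region $\{V\ge v_m/2\}$. Its contribution to the entropy balance then has a good sign pointwise. The remaining interaction needs only an algebraic tail bound, which all the profiles satisfy.

The general scheme is that of \cite{KVW}, as is the use of an affine weight close to $1$. The idea of using a Poincar\'e weight with a double zero on the whole of a degenerate profile appears, for scalar equations and with a different inequality, in \cite{KKS}. No result from these papers or from \cite{HWZ} is assumed below.

\medskip
\noindent\textit{Notations.}
Integrals without limits are over $\R$ with respect to $x$, and $\|\cdot\|$ is the norm of $L^2(\R)$. We use freely that $\|f\|_{L^\infty}^2\le\|f\|\|f_x\|\le\|f\|_{H^1}^2$. Constants $C$ may depend on $\mu,v_+,v_m$, but not on time, on $\delta_R$, or on the initial shift $x_0$. Constants $K$, and those implied by $O(\cdot)$, are absolute.

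\medskip
Section \ref{sec2} describes the two waves and states the theorem. Section \ref{sec3} deduces the theorem from an a priori estimate, which is proved in Section \ref{sec4}.

\section{Preliminaries and the Main Theorem}\label{sec2}

\subsection{The Rarefaction Wave}
We parametrize the rarefaction curve by the speed $w=-\lambda(v)\in(-1,0)$:
\[
\Gamma(w):=\Big(v,\ u_m+\int_{v_m}^v\lambda(z)\,dz\Big),\qquad v=-\sqrt{(1-w^2)/3}.
\]
Both components of $\Gamma$ are smooth and decreasing. If $w_t+ww_x=0$, then $(v,u)=\Gamma(w)$ satisfies $v_t=\lambda v_x=u_x$ and $u_t=\lambda^2v_x=\sigma(v)_x$. Put $w_-:=-\lambda(v_-)$ and $w_m:=-\lambda(v_m)$, and let $w^r(\zeta)$ be the point of $[w_-,w_m]$ nearest to $\zeta$. The self-similar rarefaction wave is
\[
(v^r,u^r)(x/t):=\Gamma\big(w^r(x/t)\big).
\]

\subsection{The Viscous Liu Shock}
A traveling wave $(v^S,u^S)(x-st)$ of \eqref{VES} from $(v_m,u_m)$ to $(v_+,u_+)$ is given by $u^S=u_m-s(v^S-v_m)$ and
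\begin{equation}\label{ode}
\begin{gathered}
\mu s\,(v^S)'=g(v^S),\\
g(v):=\sigma(v)-\sigma(v_m)-s^2(v-v_m)=(v-v_m)(v_+-v)(v+v_++v_m).
\end{gathered}
\end{equation}
By \eqref{states}, $g>0$ on $(v_m,v_+)$. Hence there is an increasing profile, unique up to translation. We fix it by $v^S(0)=v_m/2$; another choice only changes the parameter $x_0$ below.

\begin{lemma}\label{lem:shock}
The profile satisfies
\begin{equation}\label{second}
0<(v^S)'\le C(v^S-v_m),\qquad \mu s\,(v^S)''=\big(\sigma'(v^S)-s^2\big)(v^S)',
\end{equation}
and $(v^S)',(v^S)''\in L^1\cap L^\infty$. Moreover, $v^S(\xi)-v_m\le C(1+|\xi|)^{-1}$ for $\xi\le0$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{ode} and $\int(v^S)'=\delta_S$. On $[v_m,v_m/2]$ we have $g(v)\ge v_+(v-v_m)^2$. Thus the derivative of $1/(v^S-v_m)$ is at most $-v_+/(\mu s)$ on $(-\infty,0]$. Integrate from $\xi$ to $0$.
\end{proof}

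By a solution of \eqref{VES}--\eqref{data} on a time interval we mean one for which $(v-v_0,u-u_0)\in C([0,T];H^1)$ and $u_{xx}\in L^2(0,T;L^2)$ whenever $T$ lies in that interval. The result to be proved is \cite[Theorem 2.1]{HWZ}.

\begin{theorem}\label{main}
There is an absolute constant $\delta_*>0$ with the following property. Let $0<v_+<\delta_*$ and $u_+,x_0\in\R$, and let $(v_m,u_m)\in S_2(v_+,u_+)$ with $-v_+/2\le v_m<0$. Then there are $\delta^*,\eps^*>0$ such that, whenever $(v_-,u_-)\in R_1(v_m,u_m)$, $\delta_R<\delta^*$ and
\begin{equation}\label{small}
\begin{aligned}
&\big\|(v_0,u_0)-(v^S,u^S)(\cdot+x_0)\big\|_{L^2(0,\infty)}\\
&+\big\|(v_0,u_0)-(v^S,u^S)(\cdot+x_0)-(v_--v_m,u_--u_m)\big\|_{L^2(-\infty,0)}\\
&+\big\|(v_0,u_0)_x-(v^S,u^S)'(\cdot+x_0)\big\|_{L^2(\R)}<\eps^*,
\end{aligned}
\end{equation}
the problem \eqref{VES}--\eqref{data} has a unique global solution. Moreover, there is a shift $X\in C^1([0,\infty))$ with $X(0)=x_0$ for which the composite wave
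\[
(\bar v,\bar u)(t,x):=(v^r,u^r)(x/t)+(v^S,u^S)(x-st+X(t))-(v_m,u_m)
\]
satisfies
\begin{equation}\label{reg}
\begin{gathered}
(v-\bar v,u-\bar u)\in C\big((0,\infty);H^1(\R)\big),\\
u_{xx}-(u^S)''(x-st+X(t))\in L^2\big(0,\infty;L^2(\R)\big),
\end{gathered}
\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\R}\big|(v-\bar v,u-\bar u)(t,x)\big|=0,\qquad \lim_{t\to\infty}\dot X(t)=0 .
\end{equation}
\end{theorem}

\begin{remark}
The proof gives $\eps^*=C^{-1}$ and $\delta^*=C^{-1}(1+\max\{x_0,0\})^{-1/2}$. Thus $x_0$ matters only when the shock starts to the left of the rarefaction. A dependence on $x_0$ is also implicit in \cite{HWZ}, where the interaction estimates start to decay at time $8x_0/s$.
\end{remark}

\section{Set-up and Proof of Theorem \ref{main}}\label{sec3}

From now on we assume
\begin{equation}\label{eps0}
\delta_R\le\eps_0:=\min\{\delta_S^2,\ |v_m|/4\}.
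\end{equation}
Then $|\Gamma'|+|\Gamma''|\le C$ on $[w_-,w_m]$, and $w_m-w_-\le C\delta_R$.

\subsection{The Approximate Rarefaction Wave}
As in \cite{MN}, we smooth the fan by solving Burgers' equation, but we take data that are constant outside a unit interval. Let $\chi\in C^2(\R)$ equal $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$, with $\chi'(z)=30z^2(1+z)^2$ in between. Note that $(\chi'')^2\le120\chi'$. Set
\[
b:=-\max\{x_0,0\},\qquad w_0(z):=w_-+(w_m-w_-)\chi(z-b).
\]
Since $w_0'\ge0$, the formula
\[
w(t,x):=w_0(z),\qquad x=z+tw_0(z),
\]
defines a global $C^2$ solution of $w_t+ww_x=0$. Hence $(v^R,u^R):=\Gamma(w)$ solves \eqref{VES} with $\mu=0$. Its decay is measured by
\[
\omega(t):=\frac{\delta_R}{1+\delta_Rt},\qquad \int_0^\infty\omega^{4/3}dt=3\delta_R^{1/3},\qquad\int_0^\infty\omega^2dt=\delta_R .
\]

\begin{lemma}\label{lem:rare}
The wave $(v^R,u^R)$ has the following properties.
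\begin{enumerate}
\item $v^R_x\le0$, $u^R_x\le0$, $|v^R-v_m|\le\|v^R_x\|_{L^1}=\delta_R$, and $(v^R,u^R)=(v_m,u_m)$ for $x\ge b$.
\item $\|v^R_x\|_{L^\infty}+\|u^R_{xx}\|_{L^1}\le C\omega(t)$ and $\int_0^\infty\|u^R_{xx}\|^2dt\le C\delta_R$.
\item $(v^R,u^R)(t,x)-(v^r,u^r)(x/t)$ belongs to $C((0,\infty);H^1)$ and tends to $0$ uniformly in $x$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_x=w_0'/(1+tw_0')\ge0$ and $w_{xx}=w_0''/(1+tw_0')^3$. Also $z\ge x$, because $w_0<0$. This gives (1).

Like $\chi'$, the function $w_x(t,\cdot)$ rises from $0$ to its maximum and then falls to $0$. So $\|w_{xx}\|_{L^1}=2\|w_x\|_{L^\infty}\le C\omega$. Next,
\[
\int_0^\infty\|w_{xx}\|^2dt=\int_\R\int_0^\infty\frac{(w_0'')^2}{(1+tw_0')^5}\,dt\,dz=\int_{\{w_0'>0\}}\frac{(w_0'')^2}{4w_0'}\,dz\le C\delta_R .
\]
Now (2) follows from $|u^R_{xx}|\le C(|w_{xx}|+w_x^2)$ and $\|w_x^2\|_{L^1}+\|w_x^2\|\le C\omega$.

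Finally, $w(t,x)=w^r((x-\bar z)/t)$, where $\bar z$ is the point of $[b-1,b]$ nearest to $z$. Hence $|w-w^r(x/t)|\le(1+|b|)/t$. The difference in (3) vanishes for $x\notin[b-1+w_-t,0]$. For $t>0$ it is locally Lipschitz, and it is $C^1$ off the two edges of the fan. Its continuity in $H^1$ follows by dominated convergence.
\end{proof}

\subsection{The Perturbation System}
For a shift $X(t)$ with $X(0)=x_0$, write
\begin{gather*}
(V,U)(t,x):=(v^S,u^S)(x-st+X(t)),\\
(\tv,\tu):=(V+v^R-v_m,\ U+u^R-u_m),\qquad(\phi,\psi):=(v-\tv,u-\tu).
\end{gather*}
Since $U_x=-sV_x$, the system \eqref{VES} is equivalent to
\begin{equation}\label{per}
\begin{cases}
\phi_t=\psi_x-\dot XV_x,\\
\psi_t=P_x+\mu\psi_{xx}+s\dot XV_x-F,
\end{cases}
\end{equation}
where
\[
P:=\sigma(\tv+\phi)-\sigma(\tv),\qquad F:=\big[\sigma(V)+\sigma(v^R)-\sigma(\tv)\big]_x-\mu u^R_{xx}.
\]
We denote the initial value of $(\phi,\psi)$ by $(\phi_0,\psi_0)$.

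\subsection{The Weight and the Shift}
For every $v_m\in[-v_+/2,0)$ we take
\begin{equation}\label{shift}
a:=1+V,\qquad \dot X=-14\int V_x\psi,\qquad X(0)=x_0 .
\end{equation}
Since $V_x>0$ and $\int V_x=\delta_S$,
\begin{equation}\label{Xdot}
|\dot X|\le14\,\delta_S\|\psi\|_{L^\infty},\qquad |\dot X|^2\le C\int V_x\psi^2 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
We combine local existence with an a priori estimate.

\begin{proposition}[Local existence]\label{prop:local}
Let $(\phi_0,\psi_0)\in H^1$. The problem \eqref{VES}--\eqref{data} has a unique solution on a maximal interval $[0,T^*)$, and \eqref{shift} has a unique solution $X\in C^1([0,T^*))$. For $T<T^*$ we have $(\phi,\psi)\in C([0,T];H^1)$ and $\psi\in L^2(0,T;H^2)$. If $T^*<\infty$, then $\|(\phi,\psi)(t)\|_{H^1}$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
First freeze $X\equiv x_0$ and mark the resulting quantities with hats. Then \eqref{per} reads
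\[
\hat\psi_t-\mu\hat\psi_{xx}=\hat P_x-\hat F,\qquad\hat\phi(t)=\phi_0+\int_0^t\hat\psi_x\,d\tau .
\]
The map $\hat\phi\mapsto\hat P_x-\hat F$ from $H^1$ to $L^2$ is bounded and Lipschitz on bounded sets, locally uniformly in $t$. For $T\le1$, the heat equation maps data in $H^1$ and sources in $L^2(0,T;L^2)$ into $C([0,T];H^1)\cap L^2(0,T;H^2)$, with a bound independent of $T$. Solving the first equation and inserting the result in the second thus gives, for small $T$, a contraction of the unit ball about $\phi_0$ in $C([0,T];H^1)$. This yields a unique solution, which continues as long as $\|(\hat\phi,\hat\psi)\|_{H^1}$ stays bounded.

Up to an additive constant, the right side of the equation for $X$ is $-14\int(v^S)'(x-st+X)(u-u^R)$. It is continuous in $t$ and globally Lipschitz in $X$ for $t\le T<T^*$, because $u-u^R$ is bounded and $(v^S)''\in L^1$. So $X$ exists on $[0,T^*)$. Finally, $(\phi-\hat\phi,\psi-\hat\psi)$ is the difference of two translates of the profile. It is continuous in $t$ with values in $H^2$, and its $H^1$ norm is at most $C|X-x_0|$. Together with \eqref{Xdot}, this gives the remaining assertions.
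\end{proof}

\begin{proposition}[A priori estimate]\label{prop:apriori}
There is an absolute constant $\delta_*>0$ such that the following holds for $v_+<\delta_*$. Assume \eqref{eps0}, and suppose that $\|(\phi,\psi)(t)\|_{H^1}\le\eps_0$ on $[0,T]$, where $T<T^*$. Then
\begin{equation}\label{apriori}
\sup_{[0,T]}\|(\phi,\psi)\|_{H^1}^2+\int_0^T\Big(\|\phi_x\|^2+\|\psi_x\|_{H^1}^2+\Big|\frac d{dt}\|(\phi_x,\psi_x)\|^2\Big|\Big)dt\le C_0E_0,
\end{equation}
where $E_0:=\|(\phi_0,\psi_0)\|_{H^1}^2+\delta_R^{1/3}$ and $C_0\ge1$ depends only on $\mu,v_+,v_m$.
\end{proposition}

This is proved in Section \ref{sec4}. Granting it, we prove the theorem.

\medskip
\noindent\textbf{Global existence.}
At $t=0$, the wave $(v^R,u^R)$ equals $(v_-,u_-)$ for $x\le b-1$ and $(v_m,u_m)$ for $x\ge b$, and its derivative is bounded by $C\delta_R$. So \eqref{small} gives
\[
\|(\phi_0,\psi_0)\|_{H^1}\le\eps^*+C(1+|b|)^{1/2}\delta_R .
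\]
Choose $\eps^*$ and $\delta^*\le\eps_0$ so small that $C_0E_0\le\eps_0^2/4$. Then $\|(\phi,\psi)\|_{H^1}$ starts below $\eps_0$. It cannot reach $\eps_0$, since at the first such time \eqref{apriori} would bound it by $\eps_0/2$. Hence $T^*=\infty$, and \eqref{apriori} holds for all $T$. Since $u_{xx}-U_{xx}=\psi_{xx}+u^R_{xx}$, Lemma \ref{lem:rare} now gives \eqref{reg}.

\medskip
\noindent\textbf{Large-time behavior.}
By \eqref{apriori}, the function $\|(\phi_x,\psi_x)\|^2$ belongs to $W^{1,1}(0,\infty)$, so it tends to $0$. Therefore
\[
\|(\phi,\psi)\|_{L^\infty}^2\le\eps_0\|(\phi_x,\psi_x)\|\longrightarrow0 .
\]
Lemma \ref{lem:rare}(3) and \eqref{Xdot} yield \eqref{conv}. \qed

\section{A Priori Estimates by Weighted Relative Entropy}\label{sec4}

In this section we assume the hypotheses of Proposition \ref{prop:apriori} and write $\delta:=\delta_S$. Then $\delta\le\frac32\delta_*$ is as small as we please, and
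\begin{equation}\label{sizes}
|V|\le\delta,\qquad|\tv-V|\le\delta^2,\qquad|(\phi,\psi)|\le\delta^2,\qquad s=1+O(\delta^2).
\end{equation}
By \eqref{per}, $\phi_t\in L^2(0,T;H^1)$ and $\psi_t\in L^2(0,T;L^2)$. This justifies the energy identities below for almost every $t$.

We start with the Poincar\'e inequality on which the proof rests.

\begin{lemma}\label{lem:poincare}
For every $v_m\in[-v_+/2,0)$ and $f\in H^1(\R)$,
\begin{equation}\label{poincare}
\mu s\int f_x^2-3\int VV_xf^2+14\Big(\int V_xf\Big)^2\ge\frac\delta4\int V_xf^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $y:=(V-v_m)/\delta\in(0,1)$, $h(y):=f(x)$ and $\bar h:=\int_0^1h\,dy$. The function $h$ is bounded and locally absolutely continuous. Since $(h(z)-h(y))^2\le(z-y)\int_y^zh'(r)^2dr$ for $y<z$,
\begin{align*}
\frac12\int_0^1yh^2dy-\Big(\int_0^1yh\,dy\Big)^2
&=\iint_{0<y<z<1}yz\,\big(h(z)-h(y)\big)^2dy\,dz\\
&\le\int_0^1h'(r)^2\int_0^r\!\!\int_r^1yz(z-y)\,dz\,dy\,dr\\
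&=\frac16\int_0^1r^2(1-r)h'(r)^2dr .
\end{align*}
Using $(p+q)^2\le3p^2+\frac32q^2$ and $\int_0^1(y-\frac12)^2dy=\frac1{12}$, we also have
\[
6\Big(\int_0^1yh\,dy\Big)^2=6\Big(\frac{\bar h}2+\int_0^1\big(y-\tfrac12\big)h\,dy\Big)^2\le\frac92\bar h^2+\frac34\int_0^1h^2dy .
\]
These two bounds give the first of the following inequalities. The reflection $y\mapsto1-y$ gives the second.
\begin{align}
\int_0^1\big[y^2(1-y)(h')^2+(1-3y)h^2\big]dy+\frac92\bar h^2&\ge\frac14\int_0^1h^2dy,\label{P1}\\
\int_0^1\big[y(1-y)^2(h')^2+(3y-2)h^2\big]dy+\frac92\bar h^2&\ge\frac14\int_0^1h^2dy.\label{P2}
\end{align}

Let $\alpha:=v_++2v_m$ and $\beta:=2v_++v_m=\alpha+\delta$. By \eqref{states}, $0\le\alpha\le\delta$. From \eqref{ode} and $V=v_m+\delta y$ we get
\[
\mu s\,y_x=\delta\big[\beta y^2(1-y)+\alpha y(1-y)^2\big],\qquad -3V=\beta(1-3y)+\alpha(3y-2).
\]
Add $\delta\beta$ times \eqref{P1} and $\delta\alpha$ times \eqref{P2}, omitting an inequality whose coefficient is zero. Since $f_x^2\,dx=y_x(h')^2dy$ and $V_x\,dx=\delta\,dy$, the result is
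\[
\mu s\int f_x^2-3\int VV_xf^2+\frac{9(\alpha+\beta)}{2\delta}\Big(\int V_xf\Big)^2\ge\frac{\alpha+\beta}4\int V_xf^2 .
\]
As $\delta\le\alpha+\beta\le3\delta$, this implies \eqref{poincare}.
\end{proof}

The relative entropy is
\[
\eta:=\frac{\psi^2}2+\int_0^\phi\big(\sigma(\tv+z)-\sigma(\tv)\big)dz .
\]

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{identity}
\frac d{dt}\int a\eta+G^S+G^R=-\int aF\psi,
\end{equation}
where
\begin{gather*}
G^S:=\int V_xB+\dot XY+\mu\int a\psi_x^2,\qquad G^R:=\int a\,u^R_x(3\tv+\phi)\phi^2,\\
B:=s\eta+P\psi-\frac{\sigma'(V)-s^2}{2s}\psi^2-sa(3\tv+\phi)\phi^2,\\
Y:=\int V_x\big[a\big(\sigma'(\tv)\phi-s\psi\big)-\eta\big].
\end{gather*}
\end{lemma}

\begin{proof}
By the chain rule, $\eta_t=\psi\psi_t+P\phi_t+\tv_t(P-\sigma'(\tv)\phi)$. Here $\tv_t=\tu_x+\dot XV_x$ and $P-\sigma'(\tv)\phi=-(3\tv+\phi)\phi^2$. So \eqref{per} gives
\[
\eta_t=(P\psi)_x+\mu\psi\psi_{xx}-\dot XV_x\big(\sigma'(\tv)\phi-s\psi\big)-\tu_x(3\tv+\phi)\phi^2-F\psi .
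\]
Multiply by $a$ and integrate by parts, using $a_x=V_x$, $a_t=(\dot X-s)V_x$ and $\tu_x=-sV_x+u^R_x$. The viscous term becomes $-\mu\int a\psi_x^2+\frac\mu2\int V_{xx}\psi^2$, and $V_{xx}$ is given by \eqref{second}.
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coercive}
Let $D:=\int V_x(\phi^2+\psi^2)$. If $\delta_*$ is a sufficiently small absolute constant, then
\[
G^S\ge\mu\delta\|\psi_x\|^2+\frac\delta{24}D .
\]
\end{lemma}

\begin{proof}
Set
\[
M:=\int V_x\psi,\qquad A:=\int V_x\psi^2,\qquad Z:=\int V_x(\phi+\psi)^2 .
\]
Then $D\le3A+2Z$, so $\delta D\le3(\delta A+Z)$. By \eqref{sizes}, $\sigma'=1+O(\delta^2)$ at $V$ and between $\tv$ and $\tv+\phi$. Hence
\begin{equation}\label{expand}
P=\big(1+O(\delta^2)\big)\phi,\qquad\eta=\big(\tfrac12+O(\delta^2)\big)(\phi^2+\psi^2),
\end{equation}
while $sa(3\tv+\phi)=3V+O(\delta^2)$. We bound the three terms of $G^S$ in turn.

First, these expansions give
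\[
B=\tfrac12(\phi+\psi)^2-3V\phi^2+O(\delta^2)(\phi^2+\psi^2).
\]
Since $|3V(\phi^2-\psi^2)|\le\frac14(\phi+\psi)^2+9\delta^2(\phi-\psi)^2$, it follows that
\begin{equation}\label{c1}
\int V_xB\ge\frac Z4-3\int VV_x\psi^2-K\delta^2D .
\end{equation}

Second, $Y+2M=\int V_x\big[\phi+\psi+O(\delta)|(\phi,\psi)|\big]$. As $\int V_x=\delta$, the Cauchy--Schwarz inequality gives $(Y+2M)^2\le2\delta Z+K\delta^3D$. Since $\dot X=-14M$,
\begin{equation}\label{c2}
\dot XY=28M^2-14M(Y+2M)\ge14M^2-K\delta Z-K\delta^3D .
\end{equation}

Third, $a\ge1-\delta\ge\delta+(1-3\delta)s$. Multiplying \eqref{poincare}, with $f=\psi$, by $1-3\delta$, we obtain
\begin{equation}\label{c3}
\mu\int a\psi_x^2\ge\mu\delta\|\psi_x\|^2+\frac\delta4A+3\int VV_x\psi^2-14M^2-K\delta^2D .
\end{equation}

In the sum of \eqref{c1}--\eqref{c3}, the terms in $M^2$ and $\int VV_x\psi^2$ cancel. Using $\delta D\le3(\delta A+Z)$, we are left with
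\[
G^S\ge\mu\delta\|\psi_x\|^2+\big(\tfrac14-K\delta\big)(\delta A+Z).
\]
The lemma follows once $K\delta\le\frac18$.
\end{proof}

\begin{lemma}[Wave interaction]\label{lem:interaction}
We have $G^R\ge0$ and
\[
\int_0^T\big(\|F\|_{L^1}^{4/3}+\|F\|^2\big)dt\le C\delta_R^{1/3}.
\]
\end{lemma}

\begin{proof}
Both $u^R_x$ and $F$ vanish for $x\ge b$, so only $x\le b$ matters. By \eqref{Xdot} and \eqref{sizes}, $|\dot X|\le14\delta^3\le s/2$. Since $b+x_0\le0$, we have $x-st+X(t)\le-st/2$ for $x\le b$. Lemma \ref{lem:shock} then gives
\begin{equation}\label{tail}
V\le\frac{v_m}2,\qquad V_x+(V-v_m)\le\frac C{1+t}\qquad\text{for }x\le b .
\end{equation}
On this half-line, $3\tv+\phi\le\frac32v_m+4\eps_0<0$ by \eqref{eps0}. As $u^R_x\le0$, this proves $G^R\ge0$.

Next, the function
\[
F_1:=F+\mu u^R_{xx}=\big(\sigma'(V)-\sigma'(\tv)\big)V_x+\big(\sigma'(v^R)-\sigma'(\tv)\big)v^R_x
\]
satisfies $|F_1|\le C\delta_RV_x+C(V-v_m)|v^R_x|$. We have $\int_{-\infty}^bV_x\,dx=V(t,b)-v_m$, and the $L^1$ and $L^\infty$ norms of $v^R_x$ are at most $C\delta_R$. So \eqref{tail} gives
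\[
\|F_1\|_{L^1}+\|F_1\|_{L^\infty}\le\frac{C\delta_R}{1+t}\le C\omega(t).
\]
By Lemma \ref{lem:rare}(2), $\|F\|_{L^1}\le C\omega$ and $\int_0^T\|F\|^2dt\le C\delta_R$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
\emph{The $L^2$ estimate.} Since $\|\psi\|\le1$ and $\frac12\le a\le2$, Young's inequality gives
\[
\Big|\int aF\psi\Big|\le2\|F\|_{L^1}\|\psi_x\|^{1/2}\le\frac{\mu\delta}2\|\psi_x\|^2+C\|F\|_{L^1}^{4/3}.
\]
Integrate \eqref{identity} in time. By \eqref{expand} and Lemmas \ref{lem:coercive} and \ref{lem:interaction},
\begin{equation}\label{L2}
\sup_{[0,T]}\|(\phi,\psi)\|^2+\int_0^T\big(\|\psi_x\|^2+D\big)dt\le CE_0 .
\end{equation}

\emph{The derivative estimates.} We use the usual multipliers $\phi_x$ and $\psi_{xx}$, as in \cite{HWZ}. Write \eqref{per} as
\begin{equation}\label{lin}
\phi_t=\psi_x+f_1,\qquad\psi_t=\sigma'(v)\phi_x+\mu\psi_{xx}+f_2,
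\end{equation}
where $\frac12\le\sigma'(v)\le2$ and
\[
f_1:=-\dot XV_x,\qquad f_2:=s\dot XV_x-F+\big(\sigma'(v)-\sigma'(\tv)\big)(V_x+v^R_x).
\]
We have $|\sigma'(v)-\sigma'(\tv)|\le C|\phi|$ and $\|\phi\|\le1$. So \eqref{Xdot}, Lemma \ref{lem:rare}(2), Lemma \ref{lem:interaction} and \eqref{L2} give
\begin{equation}\label{sources}
\int_0^T\big(\|f_1\|_{H^1}^2+\|f_2\|^2\big)dt\le C\int_0^T\big(D+\|F\|^2+\omega^2\big)dt\le CE_0 .
\end{equation}
From \eqref{lin},
\begin{align*}
\frac d{dt}\int\Big(\frac\mu2\phi_x^2-\psi\phi_x\Big)+\int\sigma'(v)\phi_x^2&=\int\phi_x(\mu f_{1x}-f_2)+\int\psi_x(\psi_x+f_1),\\
\frac12\frac d{dt}\|\psi_x\|^2+\mu\|\psi_{xx}\|^2&=-\int\psi_{xx}\big(\sigma'(v)\phi_x+f_2\big).
\end{align*}
Integrate in time and use Young's inequality with \eqref{L2} and \eqref{sources}. The first identity, and then the second, yield
\[
\sup_{[0,T]}\|\phi_x\|^2+\int_0^T\|\phi_x\|^2dt\le CE_0,\qquad
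\sup_{[0,T]}\|\psi_x\|^2+\int_0^T\|\psi_{xx}\|^2dt\le CE_0 .
\]
Finally,
\[
\frac d{dt}\|(\phi_x,\psi_x)\|^2=2\int(\phi_x\phi_{xt}-\psi_{xx}\psi_t).
\]
By \eqref{lin}, \eqref{sources} and the last two bounds, each of the four factors has squared norm at most $CE_0$ in $L^2(0,T;L^2)$. This proves \eqref{apriori}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}[The stress $v+v^3$]
The case $\sigma(v)=v+v^3$ is left open in \cite{HWZ}. The corresponding wave pattern is $v_-\le v_m<0<v_+\le-v_m/2$, with $s^2=1+v_m^2+v_mv_++v_+^2$. The conclusions of Theorem \ref{main} hold for it when $|v_m|<\delta_*$, by the same proof with the following changes.
\begin{itemize}
\item The product in \eqref{ode} changes sign, and $g(v)\ge v_+(v-v_m)^2$ still holds on $[v_m,v_m/2]$.
\item The numbers $\alpha,\beta$ change sign. They are again nonnegative, and $\alpha+\beta=\delta+2\beta\in[\delta,3\delta]$. Thus \eqref{poincare} holds with $+3\int VV_xf^2$.
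\item The terms containing $3\tv+\phi$ in Lemma \ref{lem:identity} change sign. Hence the cancellation between \eqref{c1} and \eqref{c3} persists.
\item In the definition of $\Gamma$ one takes $v=-\sqrt{(w^2-1)/3}$ for $w<-1$. Then $v^R_x,u^R_x\ge0$, so $G^R\ge0$ as before.
\end{itemize}
\end{remark}

\end{document}
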